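\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{remark}[thm]{REMARK}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{definition}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}

\title[A short proof of controllability for Vlasov-Navier-Stokes]
{A short proof of the local null-controllability of the 2-D Vlasov-Navier-Stokes system}
\author{Claude}
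\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of I.~Moyano's theorem that small data for the
Vlasov-Navier-Stokes system on the two-dimensional torus can be driven to zero
by a control acting on the kinetic equation in a strip. The reference flow is
explicit and constant in space, and each particle carries a weight depending
smoothly on the time it has spent in the strip. No controllability theorem is
used as an input. The argument works in arbitrarily short time, needs no bound
on the gradient of the initial distribution, and gives uniqueness among all
strong solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spray of small particles in a viscous incompressible fluid can be modelled by
a distribution function $f(t,x,v)$ and a velocity field $u(t,x)$ which exchange
momentum through friction. This article is about bringing both to zero when one
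may act only on the particles, and only in an open subset $\omega$ of
$\T^2:=\R^2/\Z^2$. The controlled Vlasov-Navier-Stokes system reads
\begin{equation}\label{eq:VNS}
\left\{\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v)f]=1_\omega(x)G
   &\text{in }(0,T)\times\T^2\times\R^2,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_f u,\quad \div u=0
   &\text{in }(0,T)\times\T^2,\\
f|_{t=0}=f_0,\quad u|_{t=0}=u_0,&
\end{array}\right.
\end{equation}
where $G$ is the control, $\rho_f:=\int_{\R^2}f\ud v$ and
$j_f:=\int_{\R^2}vf\ud v$.

\subsection{Main result}
The setting is that of \cite{Moyano}. In particular, no sign condition is
imposed on $f$. We write $\jv:=1+|v|$.

\subsubsection{Strong solutions}
\begin{definition}\label{def:strong}
Given a continuous control $G$, a strong solution of \eqref{eq:VNS} is a pair
\[
f\in\C^1([0,T]\times\T^2\times\R^2),\qquad
u\in\C^0([0,T];H^1(\T^2))\cap L^2(0,T;H^2(\T^2)),
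\]
taking the prescribed initial values, with $\div u=0$ and
$\sup_t\iint\jv^2|f|\ud x\ud v<\infty$, such that the Vlasov equation holds
pointwise and the Navier-Stokes equation holds when tested against
divergence-free fields in $\C^1([0,T];H^1(\T^2))$.
\end{definition}

\subsubsection{The controllability problem}
We look for a control $G$ such that $(f,u)$ vanishes at time $T$, under the
following geometric condition.

\begin{definition}[Strip assumption]\label{def:strip}
The open set $\omega$ satisfies the strip assumption if it contains a closed
subset $H$ of $\T^2$ which is the projection of a straight line of $\R^2$.
\end{definition}

\begin{thm}\label{thm:main}
Let $\gamma>2$ and $T_0>0$, and let $\omega$ satisfy the strip assumption.
There is $\epsilon>0$ with the following property. Let $T\ge T_0$, and let
$f_0\in\C^1(\T^2\times\R^2)$ and $u_0\in H^2(\T^2;\R^2)$ satisfy $\div u_0=0$ and
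\begin{equation}\label{eq:small}
\|\jv^{\gamma+2}f_0\|_{L^\infty}+\|u_0\|_{L^4}\le\epsilon .
\end{equation}
Then there is a control $G\in\C^0([0,T]\times\T^2\times\R^2)$ for which
\eqref{eq:VNS} has exactly one strong solution, and this solution satisfies
\[
f|_{t=T}=0,\qquad u|_{t=T}=0 .
\]
\end{thm}

\begin{remark}
Theorem \ref{thm:main} contains the main result of \cite{Moyano}, Theorem 1.3
there. That result is stated for some large $T_0$. It assumes that
$u_0\in\C^1\cap H^2$ is small in $H^{1/2}$, that $f_0$ is small in $\C^1$ and in
the weighted norm of \eqref{eq:small}, and that $\jv^\gamma\nabla_{x,v}f_0$ is
bounded. Since $H^{1/2}(\T^2)\hookrightarrow L^4(\T^2)$, such data satisfy
\eqref{eq:small}. Uniqueness is proved in \cite{Moyano} among solutions obeying
weighted gradient bounds, a restriction which we do not need.
\end{remark}

\subsection{Previous work}

\subsubsection{Control of Vlasov equations}
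The subject starts with O.~Glass's work on the Vlasov-Poisson system
\cite{Glass}. His scheme combines J.-M.~Coron's return method \cite{Coron} with
a Schauder fixed point in which particles are absorbed on a hypersurface inside
$\omega$. It was developed by O.~Glass and D.~Han-Kwan \cite{GHK1,GHK2}, and
brought to fluid-kinetic models by I.~Moyano \cite{MoyanoVS,Moyano}. For
\eqref{eq:VNS} we know of no proof other than that of \cite{Moyano}, which is
also surveyed in \cite{MoyanoSem}.

That proof appeals three times to the global controllability theorem of Coron
and Fursikov \cite{CF}. Its absorption procedure creates jumps in $f$, which
call for an analysis of crossing times, extension operators and H\"older
estimates. It also uses maximal regularity for the Stokes system and a stability
estimate in $H^{1/2}$. The proof below needs none of these.

\subsubsection{The uncontrolled system}
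Global weak solutions were constructed in \cite{BDGM}. Their uniqueness in
dimension two, for nonnegative and sufficiently decaying data, is due to
Han-Kwan, Miot, Moussa and Moyano \cite{HMMM}.

\subsubsection{Obstructions and the return method}
In a fluid at rest, a particle which is slow or which moves parallel to $H$ may
never reach $\omega$. The system linearised at zero is therefore not
controllable. Following the return method, one sets the fluid in motion so that
it carries every particle to $\omega$, and then stops it.

\subsubsection{Strategy of the proof}
We keep from \cite{Glass,Moyano} the return method and the use of Schauder's
theorem. We also keep two ideas of \cite{Moyano}: the fluid is pushed across the
strip, and any force $w$ supported in $\omega$ can be produced by adding to $f$
a profile with zero density and current $w$.

\begin{description}
\item[Step 1] A force normal to the strip and constant along it is a constant
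vector plus a gradient. It therefore generates an explicit flow $\ovl u(t)$. One
strong impulse of this kind makes every particle spend a definite time in the
strip. Drifts that are constant in space are used for the Boussinesq system in
\cite{NR,Rissel}.

\item[Step 2] We multiply the freely transported distribution by a smooth
cut-off of the time spent in the strip. The product is $\C^1$, solves the Vlasov
equation outside $\omega$, and vanishes everywhere after the impulse has done
its work. The fixed point then involves the velocity field alone and rests on
one heat-kernel estimate. This replacement of the absorption procedure is the
main simplification. For transported cut-offs in fluid control, see
\cite[Appendix A]{CMS}.

\item[Step 3] The small velocity field that remains is driven to zero by an
explicit control. We use the time iteration of Lebeau and Robbiano \cite{LR}
(see also \cite{Marbach}) directly on the nonlinear equation. Related nonlinear
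iterations appear in \cite{Xiang}, for the Navier-Stokes system, and in
\cite{ACU}. The spectral inequality is replaced by a product of finite
differences.
\end{description}

For uniqueness we combine an energy estimate for the fluid with a weak estimate
for the particles, as in \cite{HMMM}. The weak estimate is obtained by duality
along characteristics, a device also used in \cite[Lemma 3.2]{Li}.

\subsubsection{Outline of the paper}
Section \ref{sec:char} collects elementary facts on characteristics. Steps 1--3
occupy Sections \ref{sec:ref}--\ref{sec:fluid}. They are assembled in Section
\ref{sec:control}, and uniqueness is proved in Section \ref{sec:unique}. Section
\ref{sec:comments} contains some comments. The two appendices state the
classical results on the Stokes and Navier-Stokes systems that we use.

\subsubsection{Notation}
We set $q:=\gamma+2>4$, $\tau:=\frac14\min\{T_0,1\}$, $z:=(x,v)$ and
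\[
\LL_uf:=\partial_tf+v\cdot\nabla_xf+\div_v[(u-v)f]
=\partial_tf+v\cdot\nabla_xf+(u-v)\cdot\nabla_vf-2f .
\]
The Leray projector is denoted by $\PP$. We abbreviate $L^p(0,T;E)$ to $L^p_tE$
when the time interval is clear.

A line whose projection is closed has rational slope. After a translation we may
thus write $H=\{x;\ k\cdot x\in\Z\}$ with $k\in\Z^2\setminus\{0\}$. By
compactness, there is $c\in(0,\frac14)$ such that
\[
\Sigma:=\{x\in\T^2;\ \dist(k\cdot x,\Z)\le 2c\}\subset\omega .
\]
We fix a smooth $1$-periodic function $\alpha\ge0$ of mean one, supported in
$[-c,c]+\Z$, and we put $a(x):=\alpha(k\cdot x)$.

\section{The characteristic equations}\label{sec:char}

For $u\in L^1(0,T;\C^1(\T^2))$, let $Z(t,s,z)=(X,V)(t,s,z)$ be the solution of
\begin{equation}\label{eq:char}
\partial_tX=V,\qquad \partial_tV=u(t,X)-V,\qquad Z(s,s,z)=z .
\end{equation}

\begin{lemma}\label{lem:flow}
The following holds, with $C$ depending only on $T$ and on a bound for
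$\|u\|_{L^1_t\C^1}$.
\begin{enumerate}
\item[(i)] $Z(t,s,\cdot)$ is a $\C^1$ diffeomorphism with Jacobian $e^{2(s-t)}$.
Moreover $|D_zZ|\le C$ and $C^{-1}\jv\le\langle V\rangle\le C\jv$.
\item[(ii)] If $u_n\to u$ in $L^1_t\C^1$, the corresponding flows converge
uniformly to $Z$.
\item[(iii)] If $u$ is also continuous in $(t,x)$, then $Z$ is $\C^1$ in $(t,s,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $(v,u-v)$ has divergence $-2$, and its gradient is bounded by an
integrable function of time. The Cauchy-Lipschitz theory and Gronwall's lemma
give (i) and (ii), the comparison of weights being read off from
\begin{equation}\label{eq:V}
e^tV(t)=e^sv+\int_s^te^{t'}u(t',X(t'))\ud t' .
\end{equation}
The matrix $D_zZ$ is continuous in all variables, and so is $\partial_tZ$ if $u$
is continuous. In that case $(t,z)\mapsto(t,Z(t,0,z))$ is a $\C^1$
diffeomorphism, by the inverse function theorem. Since
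$Z(t,s,\cdot)=Z(t,0,\cdot)\circ Z(s,0,\cdot)^{-1}$, this gives (iii).
\end{proof}

\section{An explicit reference trajectory}\label{sec:ref}

Choose $U\in\C_c^\infty((\tau,2\tau))$ with $|k|^2\int e^tU(t)\ud t=12/\tau$, and set
\[
\ovl u(t):=U(t)k,\qquad \ovl w(t,x):=U'(t)a(x)k .
\]
Write $\alpha=1+\beta'$ with $\beta$ periodic. Then
$ak=k+\nabla[\beta(k\cdot x)]$, so that
\begin{equation}\label{eq:ref}
\partial_t\ovl u=\PP\ovl w .
\end{equation}
Thus $\ovl u$ solves the Navier-Stokes system with a force supported in
$\Sigma$. The next result says that any nearby field makes all particles spend
time in the strip.

\begin{proposition}\label{prop:time}
Let $u=\ovl u+y$, where $y\in L^1(0,3\tau;\C^1)$ and
$\|y\|_{L^1_t\C^0}\le\frac1{3|k|}$. Then
\[
\int_0^{3\tau}a(X(t,0,z))\ud t\ge\frac{\tau}{24}
\qquad\text{for every }z\in\T^2\times\R^2 .
\]
\end{proposition}

\begin{proof}
Lift $X$ to $\R^2$, and set $\xi(t):=k\cdot X(t,0,z)$ and $P(t):=e^t\xi'(t)$. By
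\eqref{eq:char},
\[
P'=e^t|k|^2U+e^tk\cdot y(t,X).
\]
As $e^t\le3$ on $[0,3\tau]$, the last term has $L^1$ norm at most $1$. Hence
\[
|P-P(0)|\le1\ \text{ on }[0,\tau],\qquad
|P-P(0)-12/\tau|\le1\ \text{ on }[2\tau,3\tau].
\]
One of the numbers $P(0)$ and $P(0)+12/\tau$ has modulus $m\ge6/\tau>2$. On the
corresponding interval $I$, the derivative $\xi'$ has constant sign and
$m/6\le|\xi'|\le2m$. So $\xi$ maps $I$ monotonically onto an interval of length
$\ell\ge m\tau/6\ge1$, which contains $\lfloor\ell\rfloor\ge\ell/2$ periods of
$\alpha$. Therefore
\[
\int_I\alpha(\xi)\ud t\ge\frac1{2m}\int_I\alpha(\xi)|\xi'|\ud t
\ge\frac{\ell}{4m}\ge\frac\tau{24}.\qedhere
\]
\end{proof}

\section{Absorption and fixed point}\label{sec:fixed}

\subsection{Smooth absorption}
Fix $\Theta\in\C^\infty(\R;[0,1])$ with $\Theta(0)=1$ and $\Theta=0$ on
$[\tau/24,\infty)$. For $u\in L^1(0,T;\C^1)$ and $f_0$ as in Theorem
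\ref{thm:main}, define
\begin{equation}\label{eq:g}
g[u](t,z):=e^{2t}\,\Theta\Big(\int_0^ta(X(s,t,z))\ud s\Big)\,f_0(Z(0,t,z)).
\end{equation}
Note that $g[u](t)$ depends only on the restriction of $u$ to $[0,t]$.

\begin{lemma}\label{lem:g}
The function $g=g[u]$ satisfies $g|_{t=0}=f_0$ and has the following
properties, with $C$ depending only on $T$, $\gamma$ and a bound for
$\|u\|_{L^1_t\C^1}$.
\begin{enumerate}
\item[(i)] $|g|\le C\epsilon\jv^{-q}$ and $|\rho_g|+|j_g|\le C\epsilon$.
\item[(ii)] If $u_n\to u$ in $L^1_t\C^1$, then $\rho_{g[u_n]}\to\rho_g$ and
$j_{g[u_n]}\to j_g$ pointwise.
\item[(iii)] If $u$ is continuous, then $g$ is $\C^1$, and $\LL_ug$ is
continuous, vanishes for $x\notin\Sigma$ and is $O(\jv^{-q})$.
\item[(iv)] If $u|_{[0,3\tau]}$ is as in Proposition \ref{prop:time}, then
$g(t)=0$ for $t\ge3\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (i) and (ii) follow from \eqref{eq:small}, Lemma \ref{lem:flow} and
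dominated convergence in $v$. If $u$ is continuous, $g$ is $\C^1$ by Lemma
\ref{lem:flow}(iii). Differentiating \eqref{eq:g} along a characteristic gives
\[
\LL_ug=e^{2t}a(x)\,\Theta'\Big(\int_0^ta(X(s,t,z))\ud s\Big)f_0(Z(0,t,z)),
\]
whence (iii). Since $a\ge0$, the argument of $\Theta$ is nondecreasing along
characteristics. Under the hypothesis of (iv), it is at least $\tau/24$ from
time $3\tau$ on.
\end{proof}

\subsection{Existence of a fixed point}
Leray solutions are recalled in Appendix \ref{app:NS}.

\begin{proposition}\label{prop:fixed}
For every $\eta>0$ there is $\epsilon>0$ such that, for data as in Theorem
\ref{thm:main}, there is a field $u$ on $[0,3\tau]$ with the following
properties. It satisfies the hypothesis of Proposition \ref{prop:time}, it is
the Leray solution with datum $u_0$ and force
\[
\ovl w+j_{g[u]}-\rho_{g[u]}u\in L^\infty(0,3\tau;L^4),
\]
and $\|u(3\tau)\|_{L^2}\le\eta$.
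\end{proposition}

\begin{proof}
We work on $(0,3\tau)$. For $0<r\le1$, consider the closed convex subset
\[
K:=\{y;\ \div y=0,\ \|y\|_{L^\infty_tL^4}+\|y\|_{L^1_t\C^1}\le r\}
\]
of $L^1_t\C^1$. Given $y\in K$, put $u:=\ovl u+y$ and
\[
F(y):=j_{g[u]}-\rho_{g[u]}u-y\cdot\nabla y .
\]
Let $\Phi(y)$ be the solution of
\[
\partial_t\Phi+\ovl u\cdot\nabla\Phi-\Delta\Phi=\PP F(y),\qquad\Phi|_{t=0}=u_0 .
\]

\emph{1. $\Phi$ maps $K$ into itself.} Lemma \ref{lem:g}(i) and the bound
$\|y\cdot\nabla y\|_{L^1_tL^4}\le r^2$ give
$\|F(y)\|_{L^1_tL^4}\le C(\epsilon+r^2)$. By Lemma \ref{lem:stokes},
\begin{equation}\label{eq:Phi}
\|\Phi(y)\|_{L^\infty_tL^4}+\|\Phi(y)\|_{L^1_t\C^{1,1/4}}\le C_1(\epsilon+r^2),
\end{equation}
where $C_1$ is independent of $r$, $\epsilon$ and the data. We choose
\[
r:=\min\Big\{\eta,\frac1{3|k|},\frac1{2C_1}\Big\},\qquad\epsilon:=\frac r{2C_1},
\]
so that $\Phi(K)\subset K$.

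\emph{2. $\Phi(K)$ is relatively compact.} It is bounded in
$L^1_t\C^{1,1/4}$ by \eqref{eq:Phi}, and the equation bounds
$\partial_t\Phi(y)$ in $L^1_tH^{-1}$. Lemma \ref{lem:simon} gives relative
compactness in $L^1_t\C^1$.

\emph{3. $\Phi$ is continuous.} Let $y_n\to y$ in $K$. By Lemma \ref{lem:stokes}
it suffices to show that $F(y_n)\to F(y)$ in $L^1_tL^4$. For the terms involving
$g$, this follows from Lemma \ref{lem:g}(i)--(ii) and dominated convergence. For
the last term,
\[
\|y_n\cdot\nabla y_n-y\cdot\nabla y\|_{L^1_tL^4}\le r\|y_n-y\|_{L^1_t\C^1}
+\int_0^{3\tau}\|y_n-y\|_{L^4}\|y\|_{\C^1}\ud t .
\]
The integral tends to zero, because $t\mapsto\|y_n-y\|_{L^4}$ is bounded by $2r$
and tends to zero in measure.

\emph{4. Conclusion.} Schauder's theorem provides $y\in K$ with $\Phi(y)=y$. By
\eqref{eq:ref}, the field $u=\ovl u+y$ solves
\[
\partial_tu-\Delta u=\PP\big(\ovl w+j_{g[u]}-\rho_{g[u]}u-\div(u\otimes u)\big),
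\qquad u|_{t=0}=u_0 .
\]
Since $u\in L^\infty_tL^4$, the right-hand side lies in $L^2_tH^{-1}$. Hence
$u\in\C^0_tL^2\cap L^2_tH^1$, and $u$ is the Leray solution. Finally $u=y$ on
$[2\tau,3\tau]$, so $\|u(3\tau)\|_{L^2}\le r\le\eta$.
\end{proof}

\section{Bringing the fluid to rest}\label{sec:fluid}

The following statement is not new: it is a weak consequence of \cite{CF}. We
prove it directly.

\begin{proposition}\label{prop:fluid}
There is $\eta>0$ such that, for every divergence-free $y_0$ with
$\|y_0\|_{L^2}\le\eta$, there is $w\in\C^1(\R\times\T^2;\R^2)$, supported in
$[0,\tau]\times\Sigma$, for which the Leray solution with datum $y_0$ and force
$w$ vanishes for $t\ge\tau$.
\end{proposition}

\subsection{A localised multiplier}
Frequencies refer to the basis $(e^{2\pi in\cdot x})_{n\in\Z^2}$. The next lemma
is an explicit dual form of the classical Tur\'an-type inequality for
trigonometric polynomials.

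\begin{lemma}\label{lem:chi}
There is $A\ge1$ such that, for every real $N\ge1$, some smooth real function
$\chi_N$ supported in $\Sigma$ satisfies $\|\chi_N\|_{\C^1}\le e^{AN}$, and
$\chi_N-1$ has only frequencies $|n|>2N$.
\end{lemma}

\begin{proof}
Let $L:=\lceil2N\rceil\le3N$ and $h:=c/L$. For $1\le m\le L$ and $\phi$ a
$1$-periodic function, set
\[
D_m\phi(s):=\phi(s)+\frac{\phi(s+h)-2\phi(s)+\phi(s-h)}{4\sin^2(\pi mh)} .
\]
This operator multiplies $e^{2\pi i\ell s}$ by
$1-\sin^2(\pi\ell h)/\sin^2(\pi mh)$. It therefore preserves the mean and
removes the frequencies $\pm m$. It enlarges supports by at most $h$ on each
side. Since $\sin(\pi mh)\ge2mh$, its norm on $\C^1$ is at most
$1+\sin^{-2}(\pi mh)\le(mh)^{-2}$. Consequently
\[
\|D_1\cdots D_L\alpha\|_{\C^1}\le\Big(\frac{L^L}{c^LL!}\Big)^2\|\alpha\|_{\C^1}
\le(e/c)^{2L}\|\alpha\|_{\C^1},
\]
and $\chi_N(x):=(D_1\cdots D_L\alpha)(k\cdot x)$ has the required properties.
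\end{proof}

\subsection{One step of the iteration}
\begin{lemma}\label{lem:step}
Let $N$ be large enough and $\sigma:=A/N$. If $\div y_0=0$ and
$\|y_0\|_{L^2}\le e^{-8AN}$, there is a smooth force $w$, supported in
$(0,\sigma)\times\Sigma$, with $\|w\|_{\C^1_{t,x}}\le e^{-AN}$, such that the
Leray solution $u$ with datum $y_0$ and force $w$ satisfies
\[
\|u(2\sigma)\|_{L^2}\le e^{-12AN}.
\]
\end{lemma}

\begin{proof}
We may assume $2\sigma\le1$. Fix a nonnegative $\theta\in\C_c^\infty((0,1))$ of
integral one, and put $\theta_\sigma(t):=\sigma^{-1}\theta(t/\sigma)$. Let $y_N$
be the part of $y_0$ with frequencies $|n|\le N$, and define
\[
w(t,x):=-\theta_\sigma(t)\,\chi_N(x)\,e^{t\Delta}y_N(x).
\]
Then $\|w\|_{L^1_tL^2}\le e^{-7AN}$. Since $y_N$ is a trigonometric polynomial
of degree at most $N$, we also have
$\|w\|_{\C^1_{t,x}}\le CN^Ce^{-7AN}\le e^{-AN}$ for large $N$.

Let $y$ solve the Stokes system $\partial_ty-\Delta y=\PP w$ with datum $y_0$.
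Writing $\chi_N=1+(\chi_N-1)$ in Duhamel's formula, we get
\[
y(2\sigma)=e^{2\sigma\Delta}(y_0-y_N)-\int_0^\sigma\theta_\sigma(t)\,
e^{(2\sigma-t)\Delta}\,\PP\big[(\chi_N-1)e^{t\Delta}y_N\big]\ud t .
\]
Both terms have only frequencies $|n|>N$, and in both the heat semigroup acts
for a time at least $\sigma$. Thus
\[
\|y(2\sigma)\|_{L^2}\le e^{-4\pi^2N^2\sigma}(2+e^{AN})\|y_0\|_{L^2}\le3e^{-46AN}.
\]
The difference $u-y$ solves the Stokes system with zero datum and force
$-\div(u\otimes u)$. By \eqref{eq:stokesenergy} and \eqref{eq:L4},
\[
\|(u-y)(2\sigma)\|_{L^2}\le C\|u\|_{L^4_tL^4}^2
\le C\big(\|y_0\|_{L^2}+\|w\|_{L^1_tL^2}\big)^2\le Ce^{-14AN}.
\]
For large $N$, the last two bounds add up to less than $e^{-12AN}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fluid}}
Take $N_0\ge6A/\tau$ so large that Lemma \ref{lem:step} applies to all
$N\ge N_0$, and set
\[
\eta:=e^{-8AN_0},\qquad N_i:=(3/2)^iN_0,\qquad t_0:=0,\qquad t_{i+1}:=t_i+2A/N_i .
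\]
The times $t_i$ increase to $t_\infty=6A/N_0\le\tau$. Since $12N_i=8N_{i+1}$, we
can apply Lemma \ref{lem:step} successively on the intervals $[t_i,t_{i+1}]$,
with $N=N_i$. This gives forces $w_i$ supported in $(t_i,t_{i+1})\times\Sigma$,
whose sum $w$ converges in $\C^1(\R\times\T^2)$. The Leray solution with force
$w$ satisfies $\|u(t_i)\|_{L^2}\le e^{-8AN_i}$ for all $i$. It is continuous in
$L^2$, so $u(t_\infty)=0$, and it stays zero afterwards.\qed

\section{Proof of Theorem \ref{thm:main}. Controllability}\label{sec:control}

Take $\eta$ from Proposition \ref{prop:fluid}, and then $\epsilon$ from
Proposition \ref{prop:fixed}. Neither depends on $T\ge T_0\ge4\tau$.

\emph{Step 1. The velocity field.} Let $u$ be given on $[0,3\tau]$ by
Proposition \ref{prop:fixed}. Proposition \ref{prop:fluid}, applied to
$y_0=u(3\tau)$, gives a force $w^\sharp$ and continues $u$ to $[0,T]$ with
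$u(T)=0$. The force
\[
w(t):=\ovl w(t)+w^\sharp(t-3\tau)
\]
is $\C^1$, is supported in $\Sigma$, and vanishes at $t=0$ and $t=T$. On
$[0,T]$, the field $u$ is the Leray solution with datum $u_0\in H^2$ and force
\begin{equation}\label{eq:force}
w+1_{\{t<3\tau\}}\big(j_{g[u]}-\rho_{g[u]}u\big)\in L^\infty_tL^4 .
\end{equation}
By Theorem \ref{thm:NS} and Lemma \ref{lem:reg},
\begin{equation}\label{eq:ureg}
u\in\C^0_tH^1\cap L^2_tH^2\cap L^1_t\C^1\cap\C^0([0,T]\times\T^2).
\end{equation}
Hence $g:=g[u]$ is defined and $\C^1$ on all of $[0,T]\times\T^2\times\R^2$. It
vanishes for $t\ge3\tau$ by Lemma \ref{lem:g}(iv), so the indicator function in
\eqref{eq:force} may be dropped.

\emph{Step 2. The distribution function and the control.} Choose
$\varphi\in\C_c^\infty(\R^2)$ of integral one, and set
\[
f:=g-\nabla\varphi(v)\cdot w(t,x),\qquad G:=\LL_uf .
\]
Integration by parts in $v$ gives $\rho_f=\rho_g$ and $j_f=j_g+w$. The force
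\eqref{eq:force} is therefore $j_f-\rho_fu$. The function $f$ is $\C^1$, with
$f|_{t=0}=f_0$ and $f|_{t=T}=0$. By Lemma \ref{lem:g} and the properties of $w$,
the function $G$ is continuous and vanishes for $x\notin\Sigma$, so
$G=1_\omega G$. Moreover
\begin{equation}\label{eq:decay}
|f|+|G|\le C\jv^{-q}.
\end{equation}
As $q>4$, the moment condition of Definition \ref{def:strong} holds. Thus
$(f,u)$ is a strong solution of \eqref{eq:VNS} which vanishes at time $T$.\qed

\section{Proof of Theorem \ref{thm:main}. Uniqueness}\label{sec:unique}

Let $(\tilde f,\tilde u)$ be any strong solution with the same data and the same
control $G$. Put $h:=\tilde f-f$ and $d:=\tilde u-u$. In this section, constants
may depend on both solutions.

\emph{Step 1. Decay of $\tilde f$.} We have
$\tilde u\in L^2_tH^2\subset L^1_t\C^0$. By Carath\'eodory's existence theorem
\cite[Chapter 2]{CL}, through each point $(t,z)$ there passes at least one
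absolutely continuous characteristic of $\tilde u$. By \eqref{eq:V} it is
defined on $[0,t]$, and $\langle V\rangle\ge C^{-1}\jv$ along it. Since
$\tilde f$ is $\C^1$, the derivative of $e^{-2s}\tilde f$ along this curve is
$e^{-2s}G$ for almost every $s$. From \eqref{eq:small} and \eqref{eq:decay} we
deduce
\begin{equation}\label{eq:decay2}
|\tilde f|\le C\jv^{-q}.
\end{equation}
In particular $\rho_{\tilde f}$ and $j_{\tilde f}$ are bounded.

\emph{Step 2. A weak estimate for the moments.} The control cancels in the
equation for $h$, which is
\[
\LL_uh=-\div_v(d\tilde f),\qquad h|_{t=0}=0 .
\]
Let $Z$ be the flow of $u$. Fix $t$ and $\psi\in\C^1_c(\T^2\times\R^2)$. The
function $\Psi(s,z):=\psi(Z(t,s,z))$ is $\C^1$, compactly supported and constant
along the characteristics of $u$. Multiplying the equation by $\Psi$ and
integrating by parts, we find
\begin{equation}\label{eq:dual}
\int h(t)\psi\ud z=\int_0^t\!\!\int\tilde f\,d\cdot\nabla_v\Psi\ud z\ud s .
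\end{equation}
Take $\psi=\phi(x)\vartheta(v/R)$ or $\psi=v_i\phi(x)\vartheta(v/R)$, where
$\phi\in\C^1(\T^2)$, $\vartheta\in\C_c^\infty(\R^2)$, $\vartheta(0)=1$ and
$R\ge1$. Lemma \ref{lem:flow}(i) and \eqref{eq:decay2} give, uniformly in $R$,
\[
|\tilde f\,\nabla_v\Psi|\le C\jv^{1-q}\,\big(|\phi|+|\nabla\phi|\big)(X(t,s,z)).
\]
The weight $\jv^{1-q}$ is integrable on $\R^2$ and comparable to
$\langle V\rangle^{1-q}$. The Cauchy-Schwarz inequality and the change of
variables $z\mapsto Z(t,s,z)$ thus bound the inner integral in \eqref{eq:dual}
by $C\|d(s)\|_{L^2}\|\phi\|_{H^1}$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:weak}
\|\rho_h(t)\|_{H^{-1}}+\|j_h(t)\|_{H^{-1}}\le C\int_0^t\|d(s)\|_{L^2}\ud s .
\end{equation}

\emph{Step 3. Conclusion.} The field $d$ vanishes at $t=0$ and solves
\[
\partial_td-\Delta d+\PP(\tilde u\cdot\nabla d+d\cdot\nabla u)
=\PP(j_h-\rho_hu-\rho_{\tilde f}\,d).
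\]
We test this equation with $d$. Using \eqref{eq:weak} and the product rule
$\|u\cdot d\|_{H^1}\le C\|u\|_{H^2}\|d\|_{H^1}$, we get
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|d\|_{L^2}^2+\|\nabla d\|_{L^2}^2
&\le C(1+\|u\|_{\C^1})\|d\|_{L^2}^2\\
&\quad+C(1+\|u\|_{H^2})\|d\|_{H^1}\int_0^t\|d\|_{L^2}\ud s .
\end{align*}
By Young's inequality, $Y(t):=\|d(t)\|_{L^2}^2+\int_0^t\|d\|_{L^2}^2\ud s$ satisfies
\[
Y'\le C\big(1+\|u\|_{\C^1}+\|u\|_{H^2}^2\big)Y,\qquad Y(0)=0 .
\]
The coefficient is integrable by \eqref{eq:ureg}, so $d=0$ by Gronwall's lemma.
Then $h=0$ by \eqref{eq:dual}. This completes the proof of Theorem
\ref{thm:main}.\qed

\section{Comments}\label{sec:comments}

Section \ref{sec:fluid} serves only to make the proof self-contained. A reader
willing to quote \cite{CF}, as \cite{Moyano} does, may skip it: after time
$3\tau$ no particles are left, the unforced fluid becomes smooth, and one
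application of that theorem stops it.

Gradient bounds on $f_0$ play no role in the argument, but they are propagated.
If $\jv^\gamma\nabla_{x,v}f_0$ is bounded, as in \cite{Moyano}, then
\eqref{eq:g} and Lemma \ref{lem:flow}(i) show that $\jv^\gamma\nabla_{x,v}f$ is
bounded. By the equation, so is $\jv^{\gamma-1}\partial_tf$.

As in \cite{Moyano}, the force on the fluid comes from a profile of zero
density, so $f$ changes sign in general. We do not address controllability under
the constraint $f\ge0$.

\appendix

\section{Classical facts on the Stokes system}\label{app:S}

The projector $\PP$ is a Fourier multiplier which fixes constants, annihilates
gradients and is bounded on $L^p(\T^2)$ for $1<p<\infty$. The heat semigroup is
a contraction on $L^p$, and the Gaussian bounds give
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\phi\|_{\C^i}\le Ct^{-\frac i2-\frac1p}\|\phi\|_{L^p},
\qquad 0<t\le T,\quad i=0,1,2 .
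\end{equation}
If $y_0\in L^2$ and $F\in L^2_tH^{-1}$, the solution of
$\partial_ty-\Delta y=\PP F$ with datum $y_0$ lies in
$\C^0_tL^2\cap L^2_tH^1$. It satisfies
\begin{equation}\label{eq:stokesenergy}
\|y\|_{\C^0_tL^2}\le C\big(\|y_0\|_{L^2}+\|F\|_{L^2_tH^{-1}}\big),
\end{equation}
where $C$ is absolute for $T\le1$.

\begin{lemma}\label{lem:stokes}
Let $b\in\C^0([0,T];\R^2)$ be independent of $x$. The solution of
$\partial_ty+b\cdot\nabla y-\Delta y=\PP F$ with datum $y_0$ satisfies
\[
\|y\|_{L^\infty_tL^4}+\|y\|_{L^1_t\C^{1,1/4}}
\le C_T\big(\|y_0\|_{L^4}+\|F\|_{L^1_tL^4}\big).
\]
\end{lemma}

\begin{proof}
The translation $x\mapsto x+\int_0^tb$ preserves these norms and reduces the
claim to $b=0$. Interpolation in \eqref{eq:heat} gives
$\|e^{t\Delta}\phi\|_{\C^{1,1/4}}\le Ct^{-7/8}\|\phi\|_{L^4}$. Since $t^{-7/8}$
is integrable, Duhamel's formula gives the result.
\end{proof}

\begin{lemma}[Aubin-Lions-Simon, {\cite[Corollary 4]{Simon}}]\label{lem:simon}
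Let $E_0\subset E\subset E_1$ be continuously embedded Banach spaces, the first
embedding being compact. A set which is bounded in $L^1(0,T;E_0)$, and whose
time derivatives are bounded in $L^1(0,T;E_1)$, is relatively compact in
$L^1(0,T;E)$.
\end{lemma}

\section{Classical facts on the 2-D Navier-Stokes system}\label{app:NS}

For the following theorem see \cite[Section 3]{Temam}. The zero-mean
normalisation used there is achieved by a time-dependent translation.

\begin{thm}\label{thm:NS}
Let $y_0\in L^2(\T^2)$ be divergence-free and let $F\in L^2_tL^2$. There is a
unique divergence-free $u\in\C^0_tL^2\cap L^2_tH^1$, called the Leray solution,
such that
\[
\partial_tu-\Delta u+\PP\div(u\otimes u)=\PP F,\qquad u|_{t=0}=y_0 .
\]
It satisfies the energy equality. If $y_0\in H^1$, then
$u\in\C^0_tH^1\cap L^2_tH^2$.
\end{thm}

The energy equality and Ladyzhenskaya's inequality
$\|\phi\|_{L^4}^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$ give
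\begin{equation}\label{eq:L4}
\|u\|_{L^4_tL^4}\le C\big(\|y_0\|_{L^2}+\|F\|_{L^1_tL^2}\big),
\end{equation}
where $C$ is absolute for $T\le1$.

\begin{lemma}\label{lem:reg}
If $y_0\in H^2$ and $F\in L^\infty_tL^4$, the Leray solution is continuous on
$[0,T]\times\T^2$ and belongs to $L^1_t\C^1$.
\end{lemma}

\begin{proof}
Sobolev's embeddings give $\|u\cdot\nabla u\|_{L^4}\le C\|u\|_{H^2}^2$ and
$\|u\cdot\nabla u\|_{L^{3/2}}\le C\|u\|_{H^1}^2$. By Theorem \ref{thm:NS}, it
follows that
\[
F-u\cdot\nabla u\in L^1_tL^4\cap L^\infty_tL^{3/2}.
\]
The first bound and Lemma \ref{lem:stokes} give $u\in L^1_t\C^1$. The second
gives continuity through Duhamel's formula, because $y_0$ is continuous and
\eqref{eq:heat} with $i=0$ and $p=3/2$ has the integrable singularity $t^{-2/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACU} F. Alabau-Boussouira, P. Cannarsa and C. Urbani. Exact
controllability to eigensolutions for evolution equations of parabolic type via
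bilinear control. \emph{NoDEA Nonlinear Differential Equations Appl.} 29, 2022.

\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont and A. Moussa. Global
existence of solutions for the coupled Vlasov and Navier-Stokes equations.
\emph{Differential Integral Equations} 22, 2009.

\bibitem{CL} E. A. Coddington and N. Levinson. \emph{Theory of Ordinary
Differential Equations}. McGraw-Hill, 1955.

\bibitem{Coron} J.-M. Coron. \emph{Control and Nonlinearity}. Math. Surveys
Monogr. 136, American Mathematical Society, 2007.

\bibitem{CF} J.-M. Coron and A. Fursikov. Global exact controllability of the 2D
Navier-Stokes equations on a manifold without boundary. \emph{Russian J. Math.
Phys.} 4, 429--448, 1996.

\bibitem{CMS} J.-M. Coron, F. Marbach and F. Sueur. Small-time global exact
controllability of the Navier-Stokes equation with Navier slip-with-friction
boundary conditions. arXiv:1612.08087.

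\bibitem{Glass} O. Glass. On the controllability of the Vlasov-Poisson system.
\emph{J. Differential Equations} 195, 332--379, 2003.

\bibitem{GHK1} O. Glass and D. Han-Kwan. On the controllability of the
Vlasov-Poisson system in the presence of external force fields. \emph{J.
Differential Equations} 252, 5453--5491, 2012.

\bibitem{GHK2} O. Glass and D. Han-Kwan. On the controllability of the
relativistic Vlasov-Maxwell system. \emph{J. Math. Pures Appl.} 103, 695--740,
2015.

\bibitem{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa and I. Moyano. Uniqueness of
the solution to the 2D Vlasov-Navier-Stokes system. arXiv:1710.07427.

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la
chaleur. \emph{Comm. Partial Differential Equations} 20, 335--356, 1995.

\bibitem{Li} X. Li. Sharp nonuniqueness for the Vlasov-Navier-Stokes system.
arXiv:2611.18554.

\bibitem{Marbach} F. Marbach. Time-iteration methods for controllability.
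arXiv:2602.19272.

\bibitem{MoyanoVS} I. Moyano. On the controllability of the 2-D Vlasov-Stokes
system. arXiv:1510.07210.

\bibitem{Moyano} I. Moyano. Local null-controllability of the 2-D
Vlasov-Navier-Stokes system. arXiv:1607.05578.

\bibitem{MoyanoSem} I. Moyano. Contr\^olabilit\'e de quelques \'equations
cin\'etiques collisionnelles et non collisionnelles: Fokker-Planck et
Vlasov-Navier-Stokes. \emph{S\'eminaire Laurent Schwartz, EDP et applications},
Expos\'e V, 2016--2017.

\bibitem{NR} V. Nersesyan and M. Rissel. Global controllability of Boussinesq
flows by using only a temperature control. arXiv:2404.09903.

\bibitem{Rissel} M. Rissel. Global controllability of Boussinesq channel flows
only through the temperature. arXiv:2411.02200.

\bibitem{Simon} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann.
Mat. Pura Appl.} 146, 65--96, 1987.

\bibitem{Temam} R. Temam. \emph{Navier-Stokes Equations and Nonlinear Functional
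Analysis}. Second edition, SIAM, 1995.

\bibitem{Xiang} S. Xiang. Small-time local stabilization of the two dimensional
incompressible Navier-Stokes equations. arXiv:2010.13696.

\end{thebibliography}

\end{document}
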